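\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vt}{\vartheta}

\begin{document}
\title{On the linearization of isochronous centres with homogeneous nonlinearities through polynomial commuting fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A modified Emden equation with linear forcing can be linearized by means of a transverse commuting polynomial vector field. We find all real planar systems, made of a linear centre and homogeneous terms of an arbitrary degree $n$, that commute with a polynomial field whose linear part is radial. They are the uniformly isochronous centres and, up to rotations and dilations, finitely many further systems in each degree. The latter are given by one formula involving a power of a Gegenbauer polynomial. For every system in the list we give the commuting field and a near-identity Darboux linearization. The commuting field can always be taken of degree at most $n^2$. For even $n$ this bound is attained by a second planar form of the modified Emden equation.
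\end{abstract}

\noindent Keywords: Isochronous centre, Commuting vector fields, Darboux linearization, Gegenbauer polynomials.

\section{Introduction}
This paper concerns the systems
\begin{equation}\label{sys}
\dot x=-y+p(x,y),\qquad \dot y=x+q(x,y),
\end{equation}
where $p$ and $q$ are real homogeneous polynomials of degree $n\ge2$. Let $X$ be the vector field of (\ref{sys}). By a \emph{commutator} we mean a real polynomial vector field
\[
Y=(x+\cdots)\partial_x+(y+\cdots)\partial_y,\qquad [X,Y]=0,
\]
where the dots denote terms of higher order. A commutator makes the origin an isochronous centre \cite{Vil,Sab1}, and a linearizing transformation can be computed from it \cite{GM}. We determine, for every $n$, all systems (\ref{sys}) that have one.

The motivating example is the modified Emden equation
\begin{equation}\label{mee}
\ddot y+(n+1)y^{n-1}\dot y+y+y^{2n-1}=0,\qquad n\ \text{even},
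\end{equation}
written as $\dot x=-y-xy^{n-1}$, $\dot y=x-y^n$. Mohanasubha, Sabiya Shakila and Senthilvelan \cite{MSS} found its Darboux polynomials and a commutator. From these they derived a transformation to the harmonic oscillator, defined away from the origin. In this form (\ref{mee}) is uniformly isochronous, that is, its angular speed is constant. Uniformly isochronous centres of the form (\ref{sys}) are well understood \cite{Con,MRT}. The difficulty lies in the systems whose angular speed varies.

Let us recall what is known. Sabatini \cite{Sab1} asked whether every polynomial isochronous centre commutes with a transverse polynomial field. The isochronous systems (\ref{sys}) with $n=2$ and $n=3$ were listed by Loud \cite{Loud} and Pleshkan \cite{Ple}, and all of them have commutators \cite{Sab2,VI}. The degrees $4$ and $5$ were studied in \cite{CGG4,CGG5,RCH}; see also the survey \cite{CS}. Several isochronous families of arbitrary degree appear in \cite{GGM,BCS,LV}. The answer to Sabatini's question is negative in general: Volokitin and Ivanov \cite{VI} deduced this from an example of Devlin, and gave counterexamples of the form (\ref{sys}) in every even degree $n\ge4$. Commutators have been characterized in all degrees for uniformly isochronous systems and certain other systems with degenerate infinity \cite{AR}, and for some classes of Newton systems \cite{VI}. We know of no earlier classification for the class (\ref{sys}) in arbitrary degree, and we have not found the general Gegenbauer family below in the literature.

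Section 2 fixes the notation and states the theorem. Section 3 constructs the commutators and the linearizing transformations. Section 4 proves that the list is complete. Section 5 treats particular cases, including (\ref{mee}), and Section 6 concludes.

\section{Methodology}
Put $d=n-1$, $x+\I y=re^{\I\theta}$, $\rho=r^d$ and $z=1/\rho$. Then
\begin{equation}\label{X}
X=(1+g\rho)\,\partial_\theta+f\rho^2\,\partial_\rho=(1+g/z)\,\partial_\theta-f\,\partial_z ,
\end{equation}
where $f(\theta)$ and $g(\theta)$ are real trigonometric polynomials. A prime denotes $\dd/\dd\theta$. By looking at the derivative of $x+\I y$ one obtains the following test.

\medskip\noindent
(P) For real $A(\theta)$, $B(\theta)$, the field $\rho\,(A\,r\partial_r+B\,\partial_\theta)$ is polynomial in $x,y$ if and only if $A+\I B$ is a combination of the $e^{\I j\theta}$ with $-d-2\le j\le d$ and $j\equiv d \pmod 2$.
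\medskip

For $X$ we have $A=f/d$ and $B=g$. Call a triple of integers $m\ge0$, $\ell\ge1$, $\nu\ge1$ \emph{admissible} if
\begin{itemize}
\item[(a)] $\ell=1$ when $m=0$, and $m$ is even when $\ell=1$;
\item[(b)] either $d-\nu(m\ell+1)$ is a non-negative even integer, or $\nu=1$ and $m\ell=n$.
\end{itemize}
Put $\vt=\nu\theta$ and $\alpha=(1-m\ell)/(2\ell)$. The Gegenbauer polynomials $C_j=C_j^{(\alpha)}(\cos\vt)$ are defined by
\[
\Delta^{-\alpha}=\sum_{j\ge0}C_j\zeta^j,\qquad \Delta=1-2\zeta\cos\vt+\zeta^2 .
\]
For a real constant $a\neq0$ let $R=a\,C_m^{\ell}$ and
\[
W_1=1-\rho Re^{\I\vt},\quad W_2=1-\rho Re^{-\I\vt},\quad
W_3=1+\sum_{j=1}^m a^jC_{m-j}C_m^{j\ell-1}\rho^j .
\]

\begin{theorem}
System (\ref{sys}) has a commutator if and only if one of the following holds.
\begin{itemize}
\item[\rm(A)] $g\equiv0$ and $f$ has mean value zero.
\item[\rm(B)] After a rotation, for some admissible triple and some $a\ne0$,
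\begin{equation}\label{fg}
f=\nu\,\frac{R^2+R_\vt^2}{R}\,\sin\vt,\qquad g=-(R\sin\vt)_\vt .
\end{equation}
\end{itemize}
Every admissible triple defines a polynomial system (\ref{sys}). In case {\rm(B)} a commutator is
\begin{equation}\label{Y}
Y=W_3\Big[\big(1+\rho(R_\vt\sin\vt-R\cos\vt)\big)\,r\partial_r-\frac d\nu\,\rho R\sin\vt\;\partial_\theta\Big].
\end{equation}
Its degree is $(m+1)d+1$, and no commutator has smaller degree. The analytic near-identity transformation
\begin{equation}\label{lin}
u+\I v=(x+\I y)\,W_1^{\epsilon_-}W_2^{\epsilon_+}W_3^{-\ell/d},\qquad
\epsilon_\pm=\frac{m\ell-1}{2d}\pm\frac1{2\nu},
\end{equation}
brings the system to $\dot u=-v$, $\dot v=u$.
\end{theorem}

The main assertion is that there are no other systems. No bound on the degree of $Y$ is assumed. To prove it we regard the zeros of the inverse integrating factor $X\wedge Y$ as algebraic functions of $e^{\I\theta}$. We show that, for a system outside the list, a certain rational function built from them would have a pole but no zero.

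\section{Construction of the linearizing transformation}
\subsection{Case $g\equiv0$}
This case is known \cite{Con,MRT}. Since $\dd z/\dd\theta=-f$, the origin is a centre exactly when $f$ has mean zero. Let $F$ then be the primitive of $f$ with mean zero. By (P), $\rho F$ is a polynomial in $x,y$. The function $\rho/(1+\rho F)$ is a first integral, $(1+\rho F)\,r\partial_r$ is a commutator, and $u+\I v=(x+\I y)(1+\rho F)^{-1/d}$ linearizes the system.

\subsection{Case $g\not\equiv0$}
\begin{lemma}\label{geg}
Let $m\ge1$, let $\ell\ge1$ be real, and let $\alpha=(1-m\ell)/(2\ell)$. If $\ell>1$, then $C_m$ has degree $m$ in $\cos\vt$ and its complex zeros in $\vt$ are simple. If $\ell=1$, then $C_m\equiv0$ for odd $m$, and $C_m$ is a non-zero multiple of $\sin^m\vt$ for even $m$.
\end{lemma}
\begin{proof}
As a polynomial in $c=\cos\vt$, $C_m$ has the parity of $m$, the coefficient $2^m(\alpha)_m/m!$ at $c^m$, and the value $(2\alpha)_m/m!$ at $c=1$. It satisfies
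\[
(1-c^2)C_{cc}-(2\alpha+1)c\,C_c+m(m+2\alpha)C=0
\]
\cite[\S4.7]{Sze}. If $\ell>1$, then $2\alpha\notin\mathbb Z$. So the degree is $m$ and $\pm1$ are not zeros, and the equation shows that the zeros are simple. If $\ell=1$ and $m$ is odd, $\Delta^{-\alpha}$ is a polynomial of degree $m-1$ in $\zeta$. If $\ell=1$ and $m$ is even, $(1-c^2)^{m/2}$ is an even solution of the equation, and $C_m=\binom{-\alpha}{m/2}\ne0$ at $c=0$.
\end{proof}

\begin{lemma}\label{pol}
Under condition {\rm(a)}, formulas (\ref{fg}) define a polynomial system (\ref{sys}) if and only if {\rm(b)} holds. In that case (\ref{Y}) is polynomial of degree $(m+1)d+1$, and (\ref{lin}) is analytic and near the identity.
\end{lemma}
\begin{proof}
Put $L=m\ell$. By Lemma \ref{geg}, $R_\vt^2/R$ is a trigonometric polynomial, and the top harmonic of $R$ is $R_Le^{\I L\vt}$ with $R_L\ne0$. The harmonics of $f$ and $g$ in $\theta$ have order at most $\nu(L+1)$ and the parity of this number. Their coefficients at $e^{\I(L+1)\vt}$ are
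\begin{equation}\label{top}
\tfrac12\I\nu(L^2-1)R_L\quad\text{and}\quad-\tfrac12(L+1)R_L .
\end{equation}
So (P) holds exactly when $\nu(L+1)\equiv d \pmod 2$ and either $\nu(L+1)\le d$, or $\nu(L+1)=d+2$ and $\nu(L-1)=d$. This is (b).

For the bracket in (\ref{Y}), the top coefficient of $A+\I B$ is $\frac12(L-1-d/\nu)R_L$. Hence the bracket is polynomial, of degree $n$. The coefficient of $\rho^j$ in $W_3$ has harmonics of order at most $j\nu(L-1)\le jd$ and of the parity of $jd$. Hence $W_3$ is a polynomial, of degree $md$.

In the first alternative of (b), $W_1$ and $W_2$ are polynomials too. In the second, $\epsilon_-=0$, $\epsilon_+=1$, and $(x+\I y)W_2=x+\I y-r^nR$ is a polynomial.
\end{proof}

We now check the commutation. A curve $z=z_i(\theta)$ is invariant when
\begin{equation}\label{inv}
(z_i+g)\,z_i'=-f z_i ,
\end{equation}
and then $X\log(1-z/z_i)=-z_i'/z_i$. For $z_{1,2}=Re^{\pm\I\vt}$ we have $z_1+g=-(R_\vt-\I R)\sin\vt$ and $z_1'/z_1=\nu(R_\vt+\I R)/R$. So both satisfy (\ref{inv}). Therefore $Xt=1$, where
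\[
t=\frac{\I}{2\nu}\log\frac{1-z/z_1}{1-z/z_2}=\theta+\frac1{2\I\nu}\log\frac{W_2}{W_1}.
\]

Put $\zeta=z/R$ and $Q=\sum_{j\le m}C_j\zeta^j=C_m\zeta^mW_3$. Since $\Delta=(1-z/z_1)(1-z/z_2)$,
\[
\Delta^{-\alpha}X(Q\Delta^\alpha)=XQ-2\alpha\,(R'/R)\,Q .
\]
The right side is a polynomial in $z$ of degree at most $m$. The left side is $O(z^m)$, because $Q\Delta^\alpha=1+O(z^{m+1})$. The coefficient of $z^m$ vanishes, because $C_m/R^m$ has logarithmic derivative $(1/\ell-m)R'/R=2\alpha R'/R$. So $X(Q\Delta^\alpha)=0$. Up to an additive constant, $-\ell\log(Q\Delta^\alpha)$ equals
\[
s=\log\rho+\tfrac12(m\ell-1)\log(W_1W_2)-\ell\log W_3 .
\]
Thus $Xs=0$. The right side of (\ref{lin}) is $\exp(s/d+\I t)$, so (\ref{lin}) linearizes $X$.

Let $V=\rho W_1W_2W_3$, which has degree $m+3$ in $\rho$. As $s_\rho=O(\rho^{-m-2})$ at infinity, $Vs_\rho$ is a polynomial in $\rho$ of degree at most one, with constant term $1$. The equation $Xs=0$ then gives $Vs_\rho=1+g\rho$ and $Vs_\theta=-f\rho^2$. Differentiation of $t$ shows that (\ref{Y}) equals $d\cdot V(t_\theta\partial_\rho-t_\rho\partial_\theta)$. Hence $Yt=0$ and $Ys=d\cdot Xt=d$. In the coordinates $(s,t)$ both $X$ and $Y$ are constant, so they commute.

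\section{Completeness of the list}
\subsection{The dual forms}
Let $Y$ be a commutator. Bracketing with $X$ preserves degrees modulo $d$, so we may discard the homogeneous parts of $Y$ whose degree is not congruent to $1$. Then $Y/d=Y_1\partial_\theta+Y_2\,\rho\partial_\rho$. Here $Y_1=O(\rho)$ and $Y_2=1+O(\rho)$ are polynomials in $\rho$ with real trigonometric polynomial coefficients. Put $W=(1+g\rho)Y_2-f\rho Y_1$. The forms
\[
\sigma=\frac{(1+g\rho)\,\dd\rho-f\rho^2\,\dd\theta}{\rho W},\qquad
\tau=\frac{Y_2\,\dd\theta-Y_1\,\dd\rho/\rho}{W}
\]
are dual to the commuting fields $Y/d$ and $X$. So they are closed, $\sigma(X)=0$ and $\tau(X)=1$. Both $\sigma-\dd\rho/\rho$ and $\tau-\dd\theta$ are regular near the circle $\rho=0$ and restrict to zero on it, so they are exact there. Hence the origin is a centre of period $2\pi$. If $g\equiv0$ we are in case (A). From now on $g\not\equiv0$.

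Let $w=e^{\I\theta}$, $K=\mathbb C(w)$, $N=\deg_\rho W$ and $P=z^NW$. Then $P$ is monic in $z$, its coefficients are Laurent polynomials in $w$, $P(0)\not\equiv0$, and
\begin{equation}\label{sig}
\sigma=-\frac{z^{N-2}\big((z+g)\,\dd z+fz\,\dd\theta\big)}{P}.
\end{equation}
Let $z_i$ be the distinct roots of $P$, and put $\psi_i=z_i+g$. Since $\rho W$ is an inverse integrating factor, each $z_i$ satisfies (\ref{inv}). Let $-\lambda_i$ and $\mu_i$ be the residues of $\sigma$ and $\tau$ along $z=z_i$. They are constants, because the forms are closed.

\begin{lemma}\label{N2}
$g$ is not constant, $f\not\equiv0$, and $N\ge2$.
\end{lemma}
\begin{proof}
Along an orbit, $\psi=z+g$ satisfies $\psi'=g'-f+fg/\psi$, and the period is $\int_0^{2\pi}(1-g/\psi)\,\dd\theta$. Near the origin $\psi=H+g-F+O(1/H)$, with $H$ a large constant and $F'=f$. Isochronicity gives $\int g=\int g(g-F)=0$. So $g$ is not constant, and if $f$ is a constant multiple of $g'$, then $f=g'$. In particular $f\not\equiv0$.

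If $N=0$, closedness of $\sigma$ gives $f=-g'$, which is impossible. Let $N=1$. The residue $g/z_1$ of $\sigma$ along $z=0$ is constant, so (\ref{inv}) forces $f=g'$ and $z_1=-2g$. The form $\tau$ is the differential of a rational function plus a constant combination of $\dd\theta$, $\dd\log z$ and $\dd\log(z+2g)$. Restrict it to a generic orbit $\psi^2=g^2+H$. There $\dd\log(z+2g)=-\dd\log z=\dd g/\psi$. So, for some constants $c_0,c_1$, the form
\[
\big(c_0+(g+c_1g')/\psi\big)\,\dd\theta
\]
is exact on this algebraic curve. Its residues at the two points over $w=\infty$, where $\psi/g\to\pm1$, give $1+\I c_1\deg g=0$. Those over $w=0$ give $1-\I c_1\deg g=0$. This is a contradiction.
\end{proof}

Put $k=N-1\ge1$ and $\phi=(P(0)/g)^{1/k}$. The primitive of $\sigma$ that vanishes on $z=0$ is
\begin{equation}\label{sexp}
s=s_*-\sum_i\lambda_i\log(1-z/z_i)=-\frac1k\Big(\frac z\phi\Big)^k\big(1+O(z)\big),
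\end{equation}
where $s_*\in K(z)$ is bounded at $z=\infty$. The lowest term of $Xs=0$ gives $\phi'/\phi=-f/g$. Hence (\ref{inv}) yields
\begin{equation}\label{logd}
\frac{z_i'}{z_i}=\frac{\phi'}{\phi}\,\frac g{\psi_i},\qquad
\frac{(z_i-z_j)'}{z_i-z_j}=\frac{\phi'}{\phi}\,\frac{g^2}{\psi_i\psi_j}.
\end{equation}
Letting $z\to\infty$ in (\ref{sig}) and (\ref{sexp}) gives
\begin{equation}\label{lam}
\sum\lambda_i=1,\qquad \sum\lambda_i\,z_i'/z_i=-s_*(\infty)' .
\end{equation}
For a simple root,
\begin{equation}\label{res}
\lambda_i=z_i^{N-2}\psi_i/P_z(z_i)\ne0 .
\end{equation}

\subsection{Local behaviour of the roots}
We call $w=0,\infty$ the \emph{ends} of the $w$-sphere and the other points \emph{finite}. Orders of Puiseux series are taken in $\xi=\theta-\theta_0$ at a finite point, and in $\xi=w^{\pm1}$ at an end. A \emph{unit} is a series of order $0$. At a given point write
\[
\gamma=\ord g,\qquad \beta=\ord\phi,\qquad h=\gamma-\beta .
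\]
A finite point with $\gamma=0$ is \emph{ordinary}. There $\phi$ is a unit. The roots have non-negative orders at finite points, so they are all units at an ordinary point.

\begin{lemma}\label{types}
A zero of $g$ is of one of three types.
\begin{itemize}
\item[\rm I.] All roots are units, and $\beta=-\gamma/k$.
\item[\rm II.] Exactly $b$ roots vanish, counted with multiplicity, where $2\le b\le N-1$. They satisfy $\psi_i/g\to\beta/\gamma$, and $\beta=\gamma(b-1)/k$.
\item[\rm III.] $\beta>\gamma$. One simple root, called dominant, has order $\gamma$. All others have order $\beta$.
\end{itemize}
Description {\rm III} also holds at both ends, with the same values of $\gamma<0$ and $\beta$.
\end{lemma}
\begin{proof}
Consider a zero of $g$ or an end. If $z_i$ has order $e\ne0$, then (\ref{logd}) gives $\psi_i/g\to\beta/e$. Hence either $e=\gamma\ne\beta$ or $e=\beta>\gamma$. At an end a unit root forces $\beta=0$, so it falls under the second alternative.

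Count with multiplicity. Let $b$ roots be of the first kind, and let $b_0$ be the number of unit roots at a zero of $g$, with $b_0=0$ at an end. The product of the roots is $\pm g\phi^k$, and this gives
\[
(b-1)(\gamma-\beta)=b_0\beta .
\]
At an end, the existence of roots implies $\beta\neq\gamma$. So $b=1$, and $\beta>\gamma$ because $N\ge2$. The two ends are exchanged by complex conjugation.

At a zero of $g$, $\beta=\gamma$ would give $b_0=N$, contrary to the equation. If $\beta>\gamma$, the left side is less than $\beta$, so $b_0=0$ and $b=1$. If $\beta<\gamma$, then $b_0=N-b$, so $\beta=\gamma(b-1)/k$ and $b<N$. Finally $b=1$ is impossible in this last case, since the right side of (\ref{res}) would tend to zero.
\end{proof}

At points of types I and II put $c=\gamma(N-b)=kh>0$, with $b=0$ for type I.

We shall expand forms in Laurent series in one variable, with coefficients rational in the other. Give the series variable and its differential weight one. A closed form is then a sum of closed homogeneous parts. A part of weight $j\ne0$ is the differential of a function of weight $j$.

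\begin{lemma}\label{cbound}
At a point of type {\rm I}, $\gamma=1$. At a point of type {\rm II}, $c\le\max(N-b,\,b-1)$, and hence $0<h<1$.
\end{lemma}
\begin{proof}
Use the coordinates $\xi$ and $\kappa=g/z$, and expand in $\mathbb C(\kappa)((\xi))$. Then
\[
X\kappa=\frac{\kappa(\gamma+h\kappa)}{\xi}+O(1),\qquad
\sigma=\frac{z^N}{P}\Big[(1+\kappa)\frac{\dd\kappa}{\kappa}-\big(\gamma+h\kappa+O(\xi)\big)\frac{\dd\xi}{\xi}\Big],
\]
and $z^N/P$ has order $c$. So $\sigma$ has a primitive $\xi^cs_0(\kappa)(1+O(\xi))$. Write it as $\tilde\xi^{\,c}s_0(\kappa)$ with $\tilde\xi=\xi+O(\xi^2)$. Since $X$ annihilates it, in the coordinates $(\kappa,\tilde\xi)$ we have
\[
X=(X\kappa)\Big[\partial_\kappa+\frac{1+\kappa}{\kappa(\gamma+h\kappa)}\,\tilde\xi\,\partial_{\tilde\xi}\Big].
\]
The part of $\tau$ of weight one is $\dd(\tilde\xi J(\kappa))$ with $J$ rational. The equation $\tau(X)=1$ gives
\[
\kappa(\gamma+h\kappa)\,J_\kappa+(1+\kappa)J=1 .
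\]
Since $h>0$, comparison of degrees shows that $J$ is not a polynomial. Its only possible finite poles are $\kappa=0$, of order $1/\gamma$, and $\kappa=-\gamma/h$, of order $(b-1)/c$. So $\gamma=1$, or $(b-1)/c$ is a positive integer. The assertions follow, as $k=(N-b)+(b-1)$.
\end{proof}

Next expand in $K((z))$. Write $s=-(\tilde z/\phi)^k/k$ with $\tilde z=z+O(z^2)$. In the coordinates $(\theta,\tilde z)$,
\[
X=(1+g/z)\,\mathcal D,\qquad \mathcal D=\partial_\theta+(\phi'/\phi)\,\tilde z\,\partial_{\tilde z},\qquad
\tau(\mathcal D)=\tilde z/g+O(\tilde z^2).
\]
The part of $\tau$ of weight one is $\dd(t_1\tilde z)$ with $t_1\in K$. Thus $U=t_1\phi$ satisfies
\[
U'=\phi/g,\qquad U^k\in K,\qquad \chi:=U'/U\in K .
\]
Since $U'$ has order $-h$, the order of $U$ is $0$ or $1-h$ at a finite point, and $0$ or $-h$ at an end. At type I it is $1-h=-1/k$. At type II it is $1-h>0$, because it is congruent to $\beta\notin\mathbb Z$ modulo $\mathbb Z$. The non-constant rational function $U^k$ has a pole. Hence \emph{a point of type {\rm I} exists}.

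It follows that $\tau$ has no part of weight $j\le0$. Indeed, the lowest such part would vanish on $\mathcal D$, so it would be a constant multiple of $(z/\phi)^j\,\dd\log(z/\phi)$. This form has a coefficient with a pole at a point of type I. But the denominator of $\tau$ divides a power of $zP$, and $P(0)\ne0$ at that point.

So $\tau=\dd t$ with $t=t_*+\sum\mu_i\log(1-z/z_i)$, where $t_*\in K(z)$ is bounded at $z=\infty$ and vanishes at $z=0$. Letting $z\to\infty$ gives
\begin{equation}\label{mu}
\sum\mu_i=0,\qquad 1+\sum\mu_i\,z_i'/z_i=t_*(\infty)' .
\end{equation}

Now multiply the second equations of (\ref{lam}) and (\ref{mu}) by $\dd\theta$ and take residues. This has three consequences.
\begin{itemize}
\item At type II, the sums of $\lambda_i$ and of $\mu_i$ over the vanishing roots are zero.
\item At type III, the dominant root has $\lambda=\beta/(\beta-\gamma)>1$ and $\mu=0$.
\item The dominant roots at $w=\infty$ and $w=0$ have the pairs $(\lambda_1,\I/\omega)$ and $(\lambda_1,-\I/\omega)$. Here $\omega=-h>0$ and $\lambda_1=\beta/\omega$ are computed at an end.
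\end{itemize}
The orders of $\phi$ on the sphere add up to zero, as do those of $g$, and $\beta\ge-\gamma/k$ at finite points. So $k\beta\le-\gamma$ at the ends. Together with (\ref{res}) this gives
\begin{equation}\label{l1}
0\ne\lambda_1\le1/N .
\end{equation}

\subsection{Counting the roots}
Call a root \emph{passive} if it is simple, $\mu_i=0$, and $\lambda_i$ is real and at least $1$. Call the other roots \emph{active}, and let $M$ be the number of distinct active roots. The dominant root is passive at type III and active at an end. We shall prove that $M=2$.

Form a set $\mathcal N$ of $N+1$ elements, each carrying a pair $(\lambda,\mu)$. It contains each distinct root with its pair. It contains the additional copies of multiple roots, with the pair $(0,0)$. It also contains one extra element $*$, with the pair $(-1,0)$.

Divide $\mathcal N$ into classes. Class $0$ consists of $*$, the additional copies and the passive roots. The active roots are sorted by the value of $(\lambda_i,\mu_i)$. Classes $1$ and $2$ are those with the pairs $(\lambda_1,\pm\I/\omega)$. By complex conjugation they have the same size $M_1\ge1$. All classes are stable under analytic continuation.

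At a point of type II, $\mathcal N$ splits into two \emph{sides}. The side $S$ consists of the $b$ vanishing roots, copies included, and $T$ is the rest. Each side has at least two elements, and on each side $\sum\lambda=\sum\mu=0$. Lemma \ref{cbound} says that $0<c\le\max(|S|,|T|)-1$.

For $A\subset\mathcal N$ let $e(A)$ be the number of unordered pairs in $A$ whose members lie in different classes. Put $E=e(\mathcal N)-2N$.

\begin{lemma}\label{comb}
Suppose that $M\ge3$. Then $E\ge0$, and at each point of type {\rm II}
\[
\Gamma:=E+2c-c\Big(\frac{e(S)}{|S|-1}+\frac{e(T)}{|T|-1}\Big)\ge0 .
\]
Moreover $\Gamma>0$ if $S$ meets class $1$.
\end{lemma}
\begin{proof}
If there are at least four classes, then $e(\mathcal N)\ge3N-3\ge2N$. If there are three, then $M_1\ge2$ and $N\ge2M_1$, so
\[
E=2N(M_1-1)+2M_1-3M_1^2\ge M_1(M_1-2)\ge0 .
\]

We need one observation. If there are at most four classes, then $\sum\mu=0$ forces $\mu=0$ outside classes $1$ and $2$. So each side contains equally many elements of these two classes. Since $\lambda_1\ne0$, each side also contains an element of another class.

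Name the sides $A,B$ so that $|A|\le|B|$. As a function of $c$, $\Gamma$ is affine and equals $E$ at $c=0$. It therefore suffices to treat $c=|B|-1$. Let $|A|-\delta$ be the largest number of elements of $A$ in one class. Then $e(A)\le\delta(|A|-1)-\binom\delta2$, and
\[
e(\mathcal N)-e(A)-e(B)=\delta|B|+\Sigma .
\]
Here $\Sigma$ is the sum, over the elements of $B$, of $|A|-\delta$ minus the number of elements of $A$ in the same class. Its terms are non-negative. Substitution gives
\[
\Gamma\ \ge\ (\delta-2)|A|+\Sigma+\frac{|B|-|A|}{|A|-1}\binom\delta2 .
\]
Thus $\Gamma>0$ if $\delta\ge3$.

Let $\delta=2$ and suppose that $\Gamma\le0$. Then $|A|=|B|$ and $\Sigma=0$. Every class meets $A$, so there are exactly three classes and $M_1\ge2$. By the observation, $A$ has exactly one element in each of classes $1$ and $2$. So $B$ meets class $1$, and $\Sigma=0$ forces $|A|-\delta=1$. Each side now has three elements, one in each class. In particular $T$ consists of $*$ and one root from each of classes $1$ and $2$. This gives $\lambda_1=1/2$ with $N=5$, contrary to (\ref{l1}).

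Let $\delta\le1$, so that $A$ meets at most two classes. Let $o$ be the number of elements in the classes that miss $A$. With five or more classes, $o\ge3$. With at most four, the observation shows that $A$ misses classes $1$ and $2$, so $o\ge2$. Since $\Sigma\ge o(|A|-\delta)$,
\[
\Gamma\ge\delta(|A|-2)+(o-2)(|A|-\delta)\ge0 .
\]
Suppose that $\Gamma=0$. Then $o=2$, so $M_1=1$. As $M\ge3$, there are exactly four classes, and $A$ meets both classes other than $1$ and $2$. Hence $\delta=1$ and $|A|=2$. If $A=T$, its element other than $*$ is a simple root with the pair $(1,0)$. That root is passive and lies in the class of $*$, a contradiction. So $A=S$, and $S$ misses class $1$.
\end{proof}

\begin{lemma}\label{M2}
$M=2$.
\end{lemma}
\begin{proof}
Suppose that $M\ge3$. For two active roots let $\varepsilon_{ij}=2$ if they are in the same class, and $\varepsilon_{ij}=1$ otherwise. Let $D=\sum_{i<j}\varepsilon_{ij}$. Counting pairs gives $e(\mathcal N)=MN-D$, so $E=(M-2)N-D$. Put $\eta_i=1+g/z_i$ and
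\[
\Theta=\frac{g\chi}{f}\Big(\frac{\chi}{U^k}\Big)^{M-2}\ \prod_i\eta_i\ \prod_{i<j}\big(\chi(\eta_i-\eta_j)\big)^{-\varepsilon_{ij}},
\]
with the products taken over the active roots. Then $\Theta^2$ is a non-zero element of $K$. We show that $\ord\Theta\le0$ everywhere.

\emph{Ordinary points.} We claim that
\begin{equation}\label{loc}
\sum_i\ord\psi_i-\sum_{i<j}\varepsilon_{ij}\ord(\psi_i-\psi_j)\le\ord f .
\end{equation}
Only the $\psi_i$ that vanish at the point can give positive terms. They satisfy $\psi_i(\psi_i'-g'+f)=fg$.

If $f\ne0$ at the point, each of them has order $1/2$ and has a distinct conjugate in its own class. If there are $l\ge2$ of them, the left side of (\ref{loc}) is at most $l/2-\frac12\big(\binom l2+1\big)\le0$.

If $f=0$ at the point, the equation gives $1\le\ord\psi_i\le\ord f$. Take $\psi_i$ of largest order. Then $\ord(\psi_i-\psi_j)\ge\ord\psi_j$ for every other $j$, and (\ref{loc}) follows.

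Hence $\ord\Theta\le0$ if $U$ is a unit. If $U$ vanishes, its zero is simple, and $\ord\Theta\le D-1-(M-2)N=-E-1<0$.

\emph{Other points.} We have $\eta_i-\eta_j=g(z_j-z_i)/(z_iz_j)$, and (\ref{logd}) gives $\ord(z_i-z_j)=\beta\lim g^2/(\psi_i\psi_j)$. With Lemmas \ref{types} and \ref{cbound} this yields the following orders for active roots.
\[
\begin{array}{l|ccccc|c}
 & g/f&\chi&U&\eta_i&\eta_i-\eta_j&\Theta\\ \hline
\text{I} &1&-1&-1/k&0&1&0\\
\text{II} &1&-1&1-c/k&0&\text{see below}&-\Gamma\\
\text{III},\ U\ne0&1&-h&0&h&h&1+h\\
\text{III},\ U=0&1&-1&1-h&h&h&-E+h(E+2)\\
\text{end},\ U\ne0&0&-h&0&h&h&0\\
\text{end},\ U=0&0&0&-h&h&h&h(E+1)
\end{array}
\]
In the last two rows the dominant root is an exception: its $\eta_i=-f/z_i'$ is a unit. In the last four rows $h<0$. In the third row $-h=\ord\chi$ is an integer, so $1+h\le0$.

At type II, $\eta_i$ tends to $1$ on $T$ and to $-\beta/h\notin\{0,1\}$ on $S$. So $\eta_i-\eta_j$ is a unit for roots on opposite sides. For two roots on the same side $A$, its order is $c/(|A|-1)$: this is $\gamma$ for $T$ and $\gamma^2/\beta-\gamma$ for $S$. If $A$ contains $M_A$ active roots, the sum of $\varepsilon_{ij}$ within $A$ is $M_A(|A|-1)-e(A)$. Hence
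\[
\ord\Theta=(M-2)(c-N)+D-\sum_{A=S,T}c\Big(M_A-\frac{e(A)}{|A|-1}\Big)=-\Gamma .
\]

By Lemma \ref{comb}, all orders of $\Theta$ are non-positive. Therefore they are all zero. It follows that $U$ vanishes only at points of type II, and that at those points $S$ misses class $1$.

Consider finally the rational function $\prod t_1z_i$, with the product taken over class $1$, and recall that $t_1=U/\phi$. Each factor is a unit at ordinary points and at type III. It has order $1-\gamma\le0$ at types I and II. At an end it is a unit unless $z_i$ is dominant, in which case its order is $-\omega$. This last case occurs at $w=\infty$. So the function has a pole and no zero, which is absurd.
\end{proof}

\subsection{Identification of the system}
By Lemma \ref{M2} all roots are simple, so $s_*=t_*=0$. Classes $1$ and $2$ consist of single roots $z_1,z_2$. These are complex conjugate Laurent polynomials in $w$. The other $m=N-2$ roots are passive. Equation (\ref{mu}) and equation (\ref{inv}) give
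\begin{equation}\label{ratio}
\I\omega=\frac{(z_1/z_2)'}{z_1/z_2}=\frac{f\,(z_1-z_2)}{\psi_1\psi_2}.
\end{equation}
The polynomial $W$ is invariant under $(\theta,\rho)\mapsto(\theta+\pi,(-1)^d\rho)$. This map fixes the dominant root at each end, so $z_1/z_2$ has period $\pi$. Hence $\omega=2\nu$ for a positive integer $\nu$. After a rotation, $z_{1,2}=Re^{\pm\I\vt}$, where $\vt=\nu\theta$ and $R$ is a real trigonometric polynomial. The real and imaginary parts of $z_1+g=-fz_1/z_1'$ now give (\ref{fg}). It remains to find $R$.

\begin{lemma}\label{equal}
All passive roots have the same $\lambda$.
\end{lemma}
\begin{proof}
Suppose not. Let $\Lambda=\prod\chi(\eta_i-\eta_j)\in K$, where $i$ runs over the passive roots with the least $\lambda$ and $j$ runs over the other passive roots.

Such roots $z_i,z_j$ cannot meet at an ordinary point. If they did, (\ref{logd}) would give $\psi_i=\psi_j=0$ there. By (\ref{res}), every root satisfies $\ord\psi_l=\sum_{l'\ne l}\ord(\psi_l-\psi_{l'})$. Applied to a vanishing $\psi_l$ of least order, this shows that at most two of the $\psi_l$ vanish. So $\psi_1\psi_2\ne0$ at the point, and (\ref{ratio}) gives $f\ne0$. Then $\psi_i$ has order $1/2$, and its conjugate must be $\psi_j$. This contradicts $\lambda_i\ne\lambda_j$.

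Consequently each factor of $\Lambda$ has order $-\ord U\le0$ at ordinary points. The same holds at type III and at the ends, where $\ord(\eta_i-\eta_j)=h$ for all pairs of roots. At type I each factor is a unit.

At type II, the conditions $\sum_S\lambda=\sum_S\mu=0$ force $z_1,z_2\in S$. So $T$ consists of $*$ and one passive root with $\lambda=1$, which is the least possible value. The factors involving this root have order $-1$. The others have order $c/(|S|-1)-1\le0$.

Thus $\Lambda$ has no zero, and it has a pole at every zero of $U$. Since $U^k$ is not constant, this is a contradiction.
\end{proof}

If $m=0$, (\ref{lam}) shows that $R$ is constant, and we put $\ell=1$. Let $m\ge1$, and let $\ell\ge1$ be the common value in Lemma \ref{equal}. Then $2\lambda_1+m\ell=1$, so $\lambda_1/\ell=\alpha$. Put $\zeta=z/R$ and $Q=\prod_{i\ge3}(1-z/z_i)$. By (\ref{sexp}),
\[
s=-\ell\log(Q\Delta^\alpha)=O(z^{m+1}).
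\]
As $Q$ has degree $m$, it equals $\sum_{j\le m}C_j\zeta^j$. In particular $C_m\not\equiv0$ and $\prod_{i\ge3}z_i=\pm R^m/C_m$. Equation (\ref{lam}) becomes $R'/R=\ell\,C_m'/C_m$, so $R=aC_m^\ell$.

Since $R$ is an entire function of $\theta$, Lemma \ref{geg} shows that $\ell$ is an integer. It also shows that $m$ is even if $\ell=1$. This is condition (a), and Lemma \ref{pol} gives (b). So the system is in case (B).

Finally, $f/g$ has residue $1/k$ at the points of type I, which exist, and negative residues at its other finite poles. So $k$ does not depend on the commutator. For (\ref{Y}) we have $N=m+2$. A commutator of degree less than $(m+1)d+1$ would give $\deg_\rho Y_1,\deg_\rho Y_2\le m$, and hence $N\le m+1$. This completes the proof of the theorem.\qed

\section{Particular cases}
\subsection{Cases $m=0$ and $m=1$}
For $m=0$ we get $g=-a\cos\nu\theta$ and $f=g'$. This is a known type of isochronous centre (see \cite{GGM,CS,LV}). For $\nu=d$ the system is holomorphic in $x+\I y$.

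The triple $(1,n,1)$ with $R=(n-1)\cos^n\theta$ gives
\[
\dot x=-y+nx^{n-1}y,\qquad \dot y=x-(n-1)x^n+n^2x^{n-2}y^2 .
\]
This family was found and linearized in \cite[Theorem 2.1]{BCS}.

\subsection{Case $m=2$}
For $n=2\ell$ and $\nu=1$, the polynomial $r^nR$ is a multiple of $((\ell-1)x^2+\ell y^2)^\ell$. For example, take $\ell=3$, $G=2x^2+3y^2$ and $r^6R=5G^3$. The system is
\[
\dot x=-y+24xy\,(x^2+6y^2)\,G,\qquad \dot y=x-(20x^4+96x^2y^2-9y^4)\,G .
\]
Here $W_3=1-30xG^2+90G^5$, with cofactor $30y(3y^2-2x^2)G$. The linearizing transformation is
\[
u=(x-5G^3)\,W_3^{-3/5},\qquad v=y\,W_3^{-3/5}.
\]
The least degree of a commutator is $16$.

\subsection{The modified Emden equation}
For even $n$, equation (\ref{mee}) occurs twice in the theorem. The form used in \cite{MSS} belongs to case (A). The triple $(n,1,1)$ with $R=-(d/n)\sin^n\theta$ gives
\[
\dot x=-y-nxy^{n-1},\qquad \dot y=x-y^n/n ,
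\]
and eliminating $x$ yields (\ref{mee}) again. The least degree of a commutator of this form is $(n+1)(n-1)+1=n^2$. Since $m\le n$ for every admissible triple, any system (\ref{sys}) with a commutator has one of degree at most $n^2$. So this bound is sharp for every even $n$.

\subsection{Other consequences}
For $n=2$ the list consists of (A) and the triples $(0,1,1)$, $(1,2,1)$, $(2,1,1)$. These are Loud's four isochronous centres. For $n=3$ it consists of (A), $(0,1,2)$, and $(1,3,1)$ with either sign of $a$. These are Pleshkan's four. For $n=4$ the admissible triples are
\[
(0,1,1),\ (0,1,3),\ (1,2,1),\ (2,1,1),\ (1,4,1),\ (2,2,1),\ (4,1,1).
\]
We do not claim the individual systems of degrees $4$ and $5$ as new; compare \cite{CGG4,CGG5,RCH}.

For $n\ge4$, take $g=\sin d\theta+\sin(d-2)\theta$ and $f=g'$. The orbits are $(z+g)^2=g^2+H$. The period is $2\pi-\int_0^{2\pi}g\,(g^2+H)^{-1/2}\,\dd\theta=2\pi$, because $g$ is odd. In case (B), (\ref{top}) shows that $f=g'$ forces $m=0$, and then $g$ has a single harmonic. So this isochronous centre has no commutator. Hence all isochronous centres (\ref{sys}) of degree $n$ have commutators if and only if $n\le3$. For even $n$ this was known from \cite{VI}.

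\section{Conclusion}
We have determined the exact scope, among systems with homogeneous nonlinearities, of the method applied to the modified Emden equation in \cite{MSS}. A commutator exists only for the uniformly isochronous centres and for the Gegenbauer systems (\ref{fg}). In each degree the latter are finite in number up to rotations and dilations. All these systems have an explicit Darboux linearization that is analytic at the centre. The theorem does not describe the isochronous centres (\ref{sys}) without a commutator, which exist in every degree $n\ge4$.

\end{document}
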